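# Phylogenetic complexity is exponential and is governed by sum-free sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Sullivant conjectured that the phylogenetic invariants of the group-based model of a finite abelian group $G$ are generated in degree at most $|G|$. We show that this fails for $\mathbb Z_{40}$ on the three-leaf tree, and that it fails for all but finitely many groups, even set-theoretically. We then determine the true growth. For trees of bounded valency, the logarithm of the required degree is $\tau(G)|G|^{o(1)}$, where $\tau(G)$ is the largest size of a tricolored sum-free set in $G$. For arbitrary trees, degree $2^{O(|G|\log^2|G|)}$ always suffices, while cyclic groups require degree $2^{\Omega(|G|)}$.

## 1. Introduction

Throughout, $G$ is an abelian group of order $q\ge2$, and $n\ge3$. Logarithms are to base 2.

A *flow* is a vector $r\in G^n$ with $\sum r_i=0$. Let $I_{G,n}$ be the kernel of
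$$\mathbb C[x_r: r\text{ a flow}]\to\mathbb C[t_{i,g}],\qquad x_r\mapsto\prod_i t_{i,r_i}.$$
In Fourier coordinates, this is the ideal of phylogenetic invariants of the group-based model on the star with $n$ leaves [SS, M1]. Flows are called sockets in [M1].

Let $\phi(G,n)$ be the least $K\ge2$ such that $I_{G,n}$ is generated in degree at most $K$. By [SS], this degree also suffices for every tree whose valencies are at most $n$. The *phylogenetic complexity* of $G$ is $\phi(G)=\sup_n\phi(G,n)$.

**Conjecture** (Sturmfels–Sullivant [SS, Conjecture 29]). $\phi(G)\le|G|$.

### Previous results

The conjecture holds for $\mathbb Z_2$ [SS], for $\mathbb Z_3$ [M3], and for the Kimura group $\mathbb Z_2^2$ [MV2]. For every $G$, equations of degree at most $|G|$ define the variety on a Zariski open set [CFM].

Degree bounds independent of the tree were proved set-theoretically by Draisma and Eggermont [DE], and for the projective scheme by Michałek [M2]. The strongest general result is the theorem of Michałek and Ventura [MV1] that $\phi(G)$ is finite. It comes with no explicit bound.

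### New results

**Theorem A.** If $m\ge1$ and $N\ge14m-2$, then
$$\phi(\mathbb Z_N,3)\ge13\cdot2^{m-1}-7.$$
In particular $\phi(\mathbb Z_{40})\ge45$, and the conjecture fails for every $\mathbb Z_N$ with $N\ge54$.

A *tricolored sum-free set* is a family of triples $(a_j,b_j,c_j)\in G^3$ such that $a_j+b_k+c_l=0$ if and only if $j=k=l$. Let $\tau(G)$ be the largest size of such a family. This is the quantity controlled by the solution of the cap set problem.

**Theorem B.** The following hold as $q=|G|\to\infty$.

1. For all $G$ and every fixed $n\ge3$, and more generally for $n\le q^{o(1)}$,
$$\log\phi(G,n)=\tau(G)\,q^{o(1)}.$$
2. For all $G$,
$$q^{1/2-o(1)}\le\log\phi(G)\le O(q\log^2q).$$
In particular, only finitely many groups satisfy the conjecture.
3. For cyclic groups, $\log\phi(\mathbb Z_q,3)=\Theta(q)$ and $\log\phi(\mathbb Z_q)=q^{1+o(1)}$.
4. If $G$ has exponent $q^{o(1)}$, then $\log\phi(G)=\tau(G)q^{o(1)}$. In particular, for a fixed prime power $p$,
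$$\log\phi(\mathbb Z_p^k)=(\theta_p+o(1))^k,\qquad \theta_p=\min_{x>0}\frac{1+x+\dots+x^{p-1}}{x^{(p-1)/3}}.$$

Here $\theta_2=1.889\ldots$, and $\theta_3=2.755\ldots$ is the constant in the Ellenberg–Gijswijt cap set bound. All our lower bounds also hold for equations that define the variety only as a set, on every tree with at least three leaves.

Theorem B follows from quantitative estimates that involve two more invariants. A *border* tricolored sum-free set [BCC] is a family of zero-sum triples $(a_j,b_j,c_j)$ with integer weights $u_j+v_j+w_j=0$, such that $u_j+v_k+w_l>0$ whenever $a_j+b_k+c_l=0$ and $j,k,l$ are not all equal. Let $\beta(G)\ge\tau(G)$ be the largest size of such a family. The Davenport constant $D(G)\le q$ is the least $D$ such that every sequence of $D$ elements of $G$ has a nonempty zero-sum subsequence.

**Theorem C.** There are absolute constants $c,C>0$ such that:

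- **(a)** $\log\phi(G,3)\ge c\,\tau(G)/\log^4q$ for all large $q$;
- **(b)** $\log\phi(G,n)\le C\log(nq)\cdot\min\{n\beta(G),\ D(G)\beta(G),\ q\log q\}$;
- **(c)** $\phi(G,n)=\phi(G)$ for all $n\ge20q^2\log q$.

One case is left undetermined. When the valency is unrestricted, our upper and lower exponents need not agree for mixed groups such as $\mathbb Z_N\times\mathbb Z_2^k$ with both factors large.

## 2. Tables and faces

We use the language of [MV1]. A *label* is a pair $(i,g)$, thought of as the entry $g$ in column $i$. There are $h=nq$ labels. For a flow $r$ and a set $I$ of columns, put
$$[r]_I=\sum_{i\in I}e_{i,r_i}\in\mathbb Z^h,\qquad [r]=[r]_{\{1,\dots,n\}},\qquad \sigma_I(r)=\sum_{i\in I}r_i\in G.$$

A *table* of degree $d$ is a multiset of $d$ flows, called its rows. Its *margin* is the sum of their vectors $[r]$. Two tables are *compatible* if their margins agree. A *move* of degree $k$ replaces $k$ rows by a compatible table.

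The ideal $I_{G,n}$ is spanned by the binomials of compatible pairs. It is generated in degree at most $K$ exactly when any two compatible tables are connected by moves of degree at most $K$.

A *face* is a set $F=\{r:w([r])=0\}$, where $w$ is an integer linear form that is nonnegative on all flows. We write $w(r)$ for $w([r])$, and $\mathbb ZF$ for the lattice generated by the $[r]$ with $r\in F$.

The flows that use only a prescribed set of labels form a face, and a face of a face is a face. If a table has all its rows in a face, so does every compatible table. Applying this to the face $r_n=0$ shows that $\phi(G,n)$ is nondecreasing in $n$.

A *relation* on $F$ is a vector $z\in\mathbb Z^F$ with $\sum z_r[r]=0$. Its degree is the sum of its positive entries.

**Lemma 2.1.** Suppose the relations on a face $F$ are the integer multiples of a single nonzero relation, of degree $d$. Then the elements of $I_{G,n}$ of degree less than $d$ do not define its variety, even as a set.

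*Proof.* Setting the variables outside $F$ to zero maps $I_{G,n}$ onto the toric ideal of $F$. That ideal is principal, generated in degree $d$. So every element of smaller degree vanishes on the coordinate subspace $\mathbb C^F$, which is not contained in the variety. ∎

On an arbitrary tree, set the values at all but three leaves to zero. This gives a face on which each edge carries zero or, up to sign, one of the three remaining values. The face is a copy of the three-leaf model. Hence lower bounds obtained from Lemma 2.1 with $n=3$ hold on every tree.

## 3. Proof of Theorem A

Put $S_0=S_{2m-1}=\{1,2,3\}$. For $0<k<2m-1$, put $S_k=\{1,4\}$ if $k$ is odd and $S_k=\{1,3,5\}$ if $k$ is even. Consider the flows $(a,b,-c)$ in $\mathbb Z_N$ with
$$\begin{aligned}
a&=7i+u,&&0\le i<m,&&u\in\{0,1,3\},\\
b&=7j+v,&&0\le j\le m,&&v\in\{0,1,2,4\},\quad b\ne7m+4,\\
c&=7k+s,&&0\le k<2m,&&s\in S_k.
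\end{aligned}$$
Since $|a+b-c|\le14m-3<N$, such a flow satisfies $a+b=c$ in $\mathbb Z$. Since $0\le u+v\le7$ and $1\le s\le5$, this means $u+v=s$ and $i+j=k$. On these flows,
$$(2i^2+i)+(2j^2-j)-k^2=(j-i)(j-i-1)\ge0.$$
The left side is a sum of functions of the three labels. So the flows with $j-i\in\{0,1\}$ form a face $F$.

Call $k$ the *stage* of a flow in $F$. It determines $i=\lfloor k/2\rfloor$ and $j=\lceil k/2\rceil$. Thus the first-column labels with index $i$ occur only in stages $2i$ and $2i+1$. The second-column labels with index $j$ occur only in stages $2j-1$ and $2j$.

Each third-column label lies in exactly two flows of $F$. A relation therefore gives them opposite coefficients $z_s$ and $-z_s$. The table records their contribution to the first two columns, writing $x^u$ and $y^v$ for the labels.

| $s$ | $(u,v)$ with sign $+$ | $(u,v)$ with sign $-$ | column 1 | column 2 |
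|---|---|---|---|---|
| 1 | $(1,0)$ | $(0,1)$ | $x-1$ | $1-y$ |
| 2 | $(1,1)$ | $(0,2)$ | $x-1$ | $y-y^2$ |
| 3 | $(3,0)$ | $(1,2)$ | $x^3-x$ | $1-y^2$ |
| 4 | $(3,1)$ | $(0,4)$ | $x^3-1$ | $y-y^4$ |
| 5 | $(3,2)$ | $(1,4)$ | $x^3-x$ | $y^2-y^4$ |

Put $\mu=-2+3x-x^3$ and $\nu=-3+4y-y^4$. We solve for a relation stage by stage.

- Stage $0$ must contribute zero to column 2. This forces $(z_1,z_2,z_3)=t_0(1,1,-1)$ for an integer $t_0$. It contributes $t_0\mu$ to column 1.
- An inner odd stage that cancels $t\mu$ must have $(z_1,z_4)=t(-3,1)$. It contributes $t\nu$ to column 2.
- An inner even stage that cancels $t\nu$ must have $(z_1,z_3,z_5)=t(4,-1,-1)$. It contributes $2t\mu$ to column 1.
- The last stage must cancel $2^{m-1}t_0\mu$ and contribute zero to column 2. The unique solution is $(z_1,z_2,z_3)=-2^{m-1}t_0(1,1,-1)$.

So the relations on $F$ are the multiples of the one with $t_0=1$. Its degree is
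$$3+(4+6)(2^{m-1}-1)+3\cdot2^{m-1}=13\cdot2^{m-1}-7.$$
Lemma 2.1 gives the bound. For $N=40$ take $m=3$. For $N\ge54$ take $m=\lfloor(N+2)/14\rfloor\ge4$, so that $N\le14m+11<13\cdot2^{m-1}-7$. ∎

## 4. Facts about sum-free sets

First,
$$\tau(G)\ge\sqrt{q/3}.\tag{4.1}$$
Indeed, take a tricolored sum-free set of size $m$ with coordinate sets $A,B,C$. It can be extended by any zero-sum triple with $-a\notin B+C$, $-b\notin A+C$ and $-c\notin A+B$. A random zero-sum triple fails these conditions with probability at most $3m^2/q$.

Next, let $X\subseteq G$ have density $\delta$. Translate all triples of a tricolored sum-free set by one random zero-sum triple. Averaging shows:

**(4.2)** Some translate has $a_j,b_j\in X$ for at least a fraction $\delta^2$ of the indices.

The same holds for border sets. Both definitions involve only the equations $a_j+b_k=a_l+b_l$. Suppose $X$ is Freiman isomorphic to a subset of $G'$, meaning that a bijection preserves the equations $x+y=x'+y'$ in both directions. Then
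$$\tau(G')\ge\delta^2\tau(G),\qquad\beta(G')\ge\delta^2\beta(G).\tag{4.3}$$

**Lemma 4.1.** Uniformly over finite abelian groups, $\beta(G)\le\tau(G)q^{o(1)}$.

*Proof.* For a fixed group $K$, the sequence $\tau(K^N)$ is supermultiplicative, so $\theta(K)=\lim_N\tau(K^N)^{1/N}$ exists. By [BCC, Lemma 3.4], a border set of size $m$ in $K$ gives tricolored sum-free sets of size $m^{(1-o(1))N}$ in $K^N$. Thus $\beta(K)\le\theta(K)$ for every $K$, and so
$$\beta(K^N)\le\theta(K)^N\le\tau(K^N)\,|K|^{o(N)}.\tag{4.4}$$

Fix $0<\varepsilon<1$ and an even integer $M\ge2^{2/\varepsilon}$, and put $m_0=\lceil M^{2/\varepsilon}\rceil$. Write $G$ as a product of cyclic groups. Form $G_1$ by replacing each factor $\mathbb Z_m$ with $m>m_0$ by $\mathbb Z_M^k$, where $k=\lfloor\log_Mm\rfloor$.

The strings of $k$ base-$M$ digits less than $M/2$ give Freiman isomorphic subsets of $\mathbb Z_m$ and $\mathbb Z_M^k$. Both have density at least $2^{-k}/M\ge m^{-\varepsilon}$. Hence (4.3) applies between $G$ and $G_1$ in both directions, with $\delta=q^{-\varepsilon}$.

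Write $G_1=\prod_{2\le m\le m_0}\mathbb Z_m^{e_m}$, where $e_m\le\log q$. Put
$$N=\lfloor\varepsilon\log q/\log(m_0!)\rfloor,\qquad K=\prod_m\mathbb Z_m^{\lfloor e_m/N\rfloor}.$$
Then $K^N$ is a subgroup of $G_1$ of index at most $q^\varepsilon$. As $q\to\infty$, the group $K$ stays in a finite list depending only on $\varepsilon$. By (4.3) and (4.4),
$$\beta(G)\le q^{4\varepsilon}\beta(K^N)\le q^{4\varepsilon+o(1)}\tau(G_1)\le q^{6\varepsilon+o(1)}\tau(G).\qquad∎$$

## 5. Proof of Theorem C(a)

We place a doubling gadget at each triple of a sum-free set and connect the gadgets in series. Here $n=3$.

### Networks

A *pair of width $d$* is a set of two labels $\{b,b-d\}$ in column 2. A *polygon* is a cyclic sequence of at least two distinct labels in column 1. Its *sides* are the consecutive differences, so a 2-gon has sides $d,-d$. Pairs and polygons are called *blocks*.

A *network* consists of disjoint blocks together with *joins*. Each side $\pm d$ of a polygon, with endpoints $a$ and $a+d$, is joined to one pair $\{b,b-d\}$ of width $d$. The sign is part of the data, and different sides of one polygon are joined to different pairs. The join gives two flows,
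$$(a+d,\ b-d,\ -a-b)\quad\text{and}\quad(a,\ b,\ -a-b).$$
It carries *current* $z$ if these flows have coefficients $z$ and $-z$. An assignment of currents is a relation exactly when:

- **(K1)** each polygon has a *value* $x$ such that each of its sides $\pm d$ carries current $\pm x$;
- **(K2)** the currents at each pair sum to zero.

### A path with few kinds of steps

Write $G=\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_\rho}$ with $\rho\le\log q$. Let $c_0>0$ be a small absolute constant. For large $q$, choose
$$P=\mathbb Z_{m_1}\times\dots\times\mathbb Z_{m_{k-1}}\times\{0,\dots,l-1\}\times\{0\}$$
of density between $c_0/(2\rho^2)$ and $c_0/\rho^2$. The iterated sumset $Q=4P-4P$ has at most $8|P|$ elements.

List $P$ as $p_0,p_1,\dots$ in mixed-radix order, with the first coordinate changing fastest. Every step $p_{i+1}-p_i$ has the form $(1,\dots,1,0,\dots,0)$. So there are at most $\rho$ different steps.

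By (4.2), there is a tricolored sum-free set $(a_j,b_j,c_j)_{j=1}^m$ with $a_j,b_j\in P$ and $m\ge c_0^2\tau(G)/(4\rho^4)$. By (4.1), $m\ge2$ for large $q$. Number the triples so that $b_1,\dots,b_m$ occur in order along the list.

### The network

We use three widths $d_0,d_1,e$, to be chosen below, and write $d_j$ for $d_{j\bmod2}$. Each block is given a *position* in $P\cup-P$.

*Gadget $j$* has six pairs at position $b_j$: the pairs $I_j^\pm$ of width $d_{j-1}$, $M_j^\pm$ of width $e$, and $O_j^\pm$ of width $d_j$. It has two polygons at position $a_j$:

- $X_j$ has sides $d_{j-1},e,d_j,-d_{j-1},-e,-d_j$, joined in order to $I_j^+,M_j^+,O_j^+,I_j^-,M_j^-,O_j^-$;
- $Y_j$ has sides $-e,d_j,e,-d_j$, joined in order to $M_j^+,O_j^+,M_j^-,O_j^-$.

We omit $I_1^\pm$, $O_m^\pm$, and the sides joined to them.

For each $j<m$ and each sign, a *wire* runs from $O_j^\pm$ to $I_{j+1}^\pm$. Let $b_j=p_s$ and $b_{j+1}=p_t$. The wire has a new pair of width $d_j$ at each position $p_i$ with $s<i<t$. For $s\le i<t$ it has a 2-gon at position $-p_i$. The sides $d_j$ and $-d_j$ of this 2-gon are joined to the wire's pairs at $p_i$ and $p_{i+1}$, respectively.

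Let $x_j,y_j$ be the values of $X_j,Y_j$. Condition (K2) at $M_j^\pm$ says $y_j=x_j$. Along either wire, (K2) determines the values of the 2-gons and says $x_j+y_j+x_{j+1}=0$. So the solutions of (K1) and (K2) are the multiples of one solution, in which
$$x_j=(-2)^{j-1}.\tag{5.1}$$

### Realizing the network as a face

Give each block a *type*.

- For a gadget block, the type records its letter and sign, the parity of $j$, whether $j=1$, and whether $j=m$.
- For an inner pair of a wire, it records the sign and the parity of $j$.
- For a 2-gon of a wire, it records the types of its two pairs, in order, and the step $p_{i+1}-p_i$.

There are $O(1)$ pair types and $O(\rho)$ polygon types. A block is determined by its type and position.

The *offsets* of a pair of width $d$ are $0$ and $-d$. The offsets of a polygon are the partial sums of its sides. Offsets depend only on the type.

Choose $d_0,d_1,e$, and a *tag* $t_u$ for each type $u$, independently and uniformly in $G$. Define the labels of a block as position + tag + offset. We require:

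- **(G1)** the difference of two formally distinct offsets of a block is not in $Q$;
- **(G2)** for polygon types $u,u'$ and pair types $v,v'$ with $(u,v)\ne(u',v')$, and any offsets $o_1,\dots,o_4$ of these types,
$$(t_u+o_1)+(t_v+o_2)-(t_{u'}+o_3)-(t_{v'}+o_4)\notin Q.$$

There are $O(\rho^2)$ conditions. Each expression contains one of the random elements with coefficient $\pm1$, so it is uniform in $G$. Each condition therefore fails with probability at most $8c_0/\rho^2$. For small $c_0$, we can satisfy them all. The blocks are then disjoint, and the labels within each block are distinct.

We claim that every flow $(a,b,c)$ on the labels of the network comes from a join. Let $a$ lie in the polygon $U$ and $b$ in the pair $V$. Let $c$ be the third label of a join between $U'$ and $V'$.

By (G2), $U$ and $V$ have the same types as $U'$ and $V'$. Of the two flows $(a',b',c)$ of that join, take the one in which $b'$ has the same offset as $b$. By (G1), $a'$ has the same offset as $a$. Hence
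$$\operatorname{pos}U+\operatorname{pos}V=\operatorname{pos}U'+\operatorname{pos}V'.$$

If $U'$ belongs to gadget $l$, this reads $a_i+b_j=a_l+b_l$. So $i=j=l$, whence $U=U'$ and $V=V'$. In particular, the third label of a gadget join lies only in the two flows of that join.

If $U'$ belongs to a wire, its type determines the types of its two pairs and the position sums of its two joins. So $U$ is joined to a pair with the type and position of $V$. That pair is $V$, and $(a,b,c)$ is a flow of this join. This proves the claim, so the flows of the network form a face.

It remains to show that every relation on this face is an assignment of currents. The two flows of a gadget join have opposite coefficients, since no other flow uses their third label. Also, the coefficients of all flows meeting any one block sum to zero. Starting at $O_j^\pm$ and moving along the wire, we find that each wire join has opposite coefficients too.

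By (5.1) and Lemma 2.1, $\phi(G,3)\ge2^{m-1}$. ∎

## 6. Proof of Theorem C(b)

We show that the lattice of every face is described by a signed graph, up to a perturbation of small rank. We then show that this property bounds the degree of the generators.

Call a nonempty face $F$ *$R$-simple* if there are a flow $c\in F$, a subspace $Y\subseteq\mathbb R^h$ of dimension at most $R$, and a generating set $\mathcal M$ of $\mathbb ZF$, such that each element of $\mathcal M$ is both:

- a signed sum of at most $h^{O(1)}$ vectors $[r]$ with $r\in F$;
- the sum of an integer vector in $Y$ and an integer vector whose $\ell_1$-norm, outside the $n$ labels of $c$, is at most $2$.

All implied constants in this section are absolute. Theorem C(b) follows at once from the next two propositions.

**Proposition 6.1.** Every nonempty face is $R$-simple for each of
$$R=9\beta(G)\min\{n,D(G)\}\qquad\text{and}\qquad R=q+4q\log q.$$

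**Proposition 6.2.** If every nonempty face is $R$-simple, with $R\ge1$, then $\phi(G,n)\le h^{O(R)}$.

### Proof of Proposition 6.1

Fix a face $F$, defined by a form $w$. For $S\subseteq\mathbb Z^h$, the *length of $v$ over $S$* is the least number of terms needed to write $v$ as a signed sum of elements of $S$ and vectors $[r]$ with $r\in F$. It is infinite if there is no such expression. Length is subadditive.

Suppose $r,s\in F$ and $\sigma_I(r)=\sigma_I(s)$. Exchanging their entries on $I$ gives a compatible pair of flows, which must lie in $F$. Therefore
$$[r]_I-[s]_I\ \text{ has length at most }2\text{ over }\varnothing.\tag{6.1}$$

We shall assign to each $r\in F$ a *center* $c(r)\in F$. Put $\Delta_I(r)=[r]_I-[c(r)]_I$ and $\Delta_i=\Delta_{\{i\}}$. Call $I$ *balanced* for $r$ if $\sigma_I(r)=\sigma_I(c(r))$.

**Claim.** Let $p$ be the proportion of subsets that are balanced for $r$. There is a set $J(r)$ of at most $\min\{n,D(G),\log(1/p)\}$ columns such that every $\Delta_i(r)$ has length at most $n+4$ over $\{\Delta_j(r):j\in J(r)\}$.

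To prove this, take a maximal set $J$ such that no two distinct balanced sets agree outside $J$. Then $p2^n\le2^{n-|J|}$. The empty set is balanced, so no nonempty subset of $J$ is balanced, and hence $|J|<D(G)$. For $i\notin J$, maximality gives two balanced sets that agree outside $J\cup\{i\}$ and differ at $i$. Subtracting their instances of (6.1) proves the claim.

For a sequence $r^1,\dots,r^m$ in $F$, write
$$S_j=\{\Delta_i(r^l):l<j,\ 1\le i\le n\},\qquad \mathcal U=\{\Delta_i(r^l):l\le m,\ i\in J(r^l)\}.$$
We seek a sequence with the following property.

**(∗)** For each $r\in F$, the columns can be partitioned into sets $I$ such that each $\Delta_I(r)$ has length $h^{O(1)}$ over $S_{m+1}$. The sets are singletons, except that two-element sets are allowed if there is only one center.

Given (∗), the claim lets us write $\Delta_I(r)=y_{r,I}+v_{r,I}$. Here $y_{r,I}\in\mathbb Z\mathcal U$, and $v_{r,I}$ is a signed sum of $h^{O(1)}$ vectors of flows in $F$. The lattice $\mathbb ZF$ is generated by the vectors
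$$v_{r,I}=\Delta_I(r)-y_{r,I},\qquad [r]-[c(r)]-\sum_Iv_{r,I}=\sum_Iy_{r,I},\qquad [c(r)].$$
Let $Y$ be the span of $\mathcal U$ and the centers, and let $c$ be any center. Then $F$ is $R$-simple with $R=|\mathcal U|+\#\{\text{centers}\}$. If there is only one center, it can be left out of $Y$, since $[c]$ vanishes outside the labels of $c$. In that case $R=|\mathcal U|$.

**The first bound.** Use a single center $c$, and put $\lambda=n+2$. As long as possible, choose $r^j\in F$ with two distinct columns $i,i'$ such that
$$u=\Delta_i(r^j),\qquad u'=\Delta_{i'}(r^j),\qquad u+u'$$
all have length greater than $3\lambda+2$ over $S_j$. We show that any such sequence has $m\le9\beta(G)$ terms.

Partition the columns uniformly at random into $I_1,I_2,I_3$. Call $j$ *good* if all three vectors $\Delta_{I_a}(r^j)$ have length greater than $\lambda$ over $S_j$. We claim that $j$ is good with probability at least $1/9$.

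Fix the placement of all columns except $i$ and $i'$, and let $p_1,p_2,p_3$ be the resulting partial sums. Call a vector *short* if its length over $S_j$ is at most $\lambda$. Since
$$p_1+p_2+p_3+u+u'=[r^j]-[c],$$
the $p_a$ are not all short. One of the nine placements of $i,i'$ then makes $j$ good:

- If two of the $p_a$ are short, add $u$ to one and $u'$ to the other.
- If exactly one is short, add $u+u'$ to it.
- If none is short and some $p_a+u+u'$ is not short, add $u+u'$ to that $p_a$.
- Otherwise every $p_a+u+u'$ is short. Then none of $p_1+u$, $p_2+u'$, $p_3$ is short.

Fix a partition with at least $m/9$ good indices. For each good $j$, take the triple $(\sigma_{I_a}(r^j))_{a=1}^3$ with weights $w([r^j]_{I_a})$. We claim these form a border tricolored sum-free set.

Suppose $\sigma_{I_1}(r^j)+\sigma_{I_2}(r^k)+\sigma_{I_3}(r^l)=0$, with $j,k,l$ good and not all equal. Splicing the three rows gives a flow $s$, whose total weight is $w(s)\ge0$. If $w(s)=0$, then $s\in F$ and
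$$\Delta_{I_1}(r^j)+\Delta_{I_2}(r^k)+\Delta_{I_3}(r^l)=[s]-[c].$$
If the largest index occurs once, say $j>k,l$, then $\Delta_{I_1}(r^j)$ has length at most $n+2$ over $S_j$. If it occurs twice, say $j=k>l$, the same bound holds for
$$\Delta_{I_3}(r^j)=[r^j]-[s]+\Delta_{I_3}(r^l).$$
Both cases contradict goodness. So $w(s)>0$, and $m\le9\beta(G)$.

When the process stops, (∗) holds. Indeed, for $r\in F$, make singletons of the columns $i$ for which $\Delta_i(r)$ has length at most $3\lambda+2$ over $S_{m+1}$. Pair up the other columns. By the stopping rule, each pair also has length at most $3\lambda+2$. A leftover column has length at most $n(3\lambda+2)+2$, because $\sum_i\Delta_i(r)=[r]-[c]$. Finally, $|\mathcal U|\le9\beta(G)\min\{n,D(G)\}$.

**The second bound.** Call two flows *close* if their sums over a uniformly random set $I$ agree with probability at least $q^{-2}$. Among any $q+1$ flows, for each $I$ some two have equal sums. Since $\binom{q+1}2\le q^2$, some two of them are close.

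Take as centers a maximal subset of $F$ with no two distinct members close. There are at most $q$ centers. Each $r$ has a close center $c(r)$, so $|J(r)|\le2\log q$.

Put $\lambda=q(n+2)$. As long as possible, choose $r^j\in F$ such that some $\Delta_i(r^j)$ has length greater than $2\lambda$ over $S_j$. Pair each set $I$ with the set that differs from it only at $i$. This shows that $\Delta_I(r^j)$ has length greater than $\lambda$ over $S_j$ for at least half of all $I$. Fix an $I$ for which this holds for at least $m/2$ indices $j$.

For each such $j$, draw an edge between $\sigma_I(r^j)$ and $\sigma_I(c(r^j))$. This gives a multigraph on $G$. Suppose it contains a cycle, possibly a loop or a double edge. By (6.1), applied at each vertex of the cycle, a signed sum of the corresponding $\Delta_I(r^j)$ has length at most $2q$ over $\varnothing$. The term with the largest index $j$ then has length at most $2q+nq=\lambda$ over $S_j$, a contradiction.

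So the graph is a forest, and $m\le2q$. When the process stops, (∗) holds with singletons, and $|\mathcal U|\le4q\log q$. ∎

### Proof of Proposition 6.2

A *circuit* of an integer matrix is a primitive integer kernel vector of minimal support. We use two standard facts [St, Chapter 4]. The entries of a circuit are bounded by the largest absolute value of a minor. Every kernel vector is a positive combination of circuits that are sign-compatible with it, with no more terms than the matrix has columns.

**Lemma 6.3.** Let $A,B$ be integer matrices of the same shape with at most $h$ rows. Suppose each column of $A$ has $\ell_1$-norm at most $2$. Suppose $B$ has rank at most $R$ and entries of absolute value at most $b$, where $b\ge1$. Then the circuits of $A+B$ have entries of absolute value at most $6(4h^2b)^{2R}$.

*Proof.* Write $A=A'+A''$ as follows. A column $\pm(e_i+e_j)$, possibly with $i=j$, is split into $\pm e_i$ and $\pm e_j$. Every other column goes entirely into $A'$. Put
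$$\widetilde M=\begin{pmatrix}A'&A''\\-A''&-A'\end{pmatrix}+\begin{pmatrix}B&0\\0&-B\end{pmatrix}.$$
Each column of the first summand has at most one $1$, at most one $-1$, and no other nonzero entries. So this summand is totally unimodular. The second summand has rank at most $2R$. Expanding the determinant of a sum bounds every minor of $\widetilde M$ by
$$\sum_{k\le2R}\binom{2h}{k}^2k!\,b^k\le3(4h^2b)^{2R}.$$

Let $z$ be a circuit of $A+B$. Then $(z,z)\in\ker\widetilde M$, so $\widetilde M$ has a circuit $(u,v)$ sign-compatible with $(z,z)$. Subtracting the two block rows gives $(A+B)(u+v)=0$. The vector $u+v$ is nonzero and is supported within the support of $z$. It is therefore a nonzero integer multiple of $z$. ∎

We deduce that there is an integer $\kappa=h^{O(R)}$ with two properties.

- **(P1)** If $w\ge0$ defines a facet of the cone spanned by the flows, and $w(r)>0$, then $w(s)\le\kappa w(r)$ for every flow $s$.
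- **(P2)** Every nonempty face $F$ has a subset $F'$ of size at most $\kappa$ such that the following holds. Each $v\in\mathbb ZF$ with $\|v\|_\infty\le h$ is an integer combination of the $[s]$, $s\in F'$, with coefficients of absolute value at most $\kappa$.

Let $\mathcal M$ be a generating set witnessing that $F$ is $R$-simple. We may assume $|\mathcal M|\le h^{O(1)}$. Indeed, by Hadamard's inequality a maximal independent subset generates a sublattice of index $h^{O(h)}$, and each further generator that is needed at least halves the index.

Form a matrix from the columns $\mathcal M$ and at most two extra columns. The extra columns are integer vectors in the span of the flows, with entries bounded by $h$. Delete the rows of the labels of $c$, and add one row recording the degree $\sum_gv_{1,g}$. This does not change the kernel, since on the span of the flows $\sum_gv_{i,g}$ is independent of $i$. Lemma 6.3 now applies with rank $R+3$ and $b=h^{O(1)}$. So all circuits of the matrix have entries bounded by $h^{O(R)}$.

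For (P1), let $F$ be the facet, take $r,s\notin F$, and use $[r]$ and $[s]$ as the extra columns. Some circuit involves $[r]$, and it must also involve $[s]$. Applying $w$ to this circuit bounds $w(s)/w(r)$.

For (P2), use $-v$ as the extra column. There is an integer kernel vector with last coordinate $1$. Write it as a positive combination of sign-compatible circuits. Circuits with nonzero last coordinate have coefficient at most $1$. Replace the other coefficients by their fractional parts. The result is an integer kernel vector with last coordinate $1$ and entries bounded by $h^{O(R)}$. Now expand the elements of $\mathcal M$ as signed sums of flows, and let $F'$ be the set of flows used.

**Connecting the tables.** Put $t=2\kappa^3$. Let $T,T'$ be compatible tables of degree $d>th^4\kappa$. By induction on $d$, it suffices to connect them by moves of degree less than $d$.

We first reduce the number of distinct rows, by the argument of Eisenbrand and Shmonin [ES]. Since $h\ge6$, we have $2^{h^2}>(h^2+1)^h$. So among any $h^2$ distinct rows, two distinct subsets have the same margin. Replacing one subset by the other, in the appropriate direction, lowers the vector of multiplicities lexicographically. After finitely many such moves, each of $T,T'$ has fewer than $h^2$ distinct rows.

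Let $E$ be the set of rows of multiplicity greater than $t$ in $T$. It is nonempty. Let $F$ be the smallest face containing $E$, and let $r$ be a row of multiplicity at least $d/h^2$ in $T'$.

We claim that $r\in F$. Otherwise some facet form $w$ vanishes on $E$ but not on $r$. Evaluating $w$ on the common margin and using (P1) gives
$$(d/h^2)\,w(r)\le h^2t\kappa\,w(r),$$
contrary to the choice of $d$.

Put $u=\sum_{s\in E}[s]$. For $s\in F$, each facet form that vanishes on $E$ also vanishes on $\kappa u-[s]$. By (P1), every other facet form is nonnegative on $\kappa u-[s]$. So this vector lies in the cone spanned by $F$. Since $t\ge\kappa(1+\kappa|F'|)$, so does
$$tu-[r]-\kappa\sum_{s\in F'}[s].$$

Write this last vector as a nonnegative combination of at most $h$ flows of $F$, and round the coefficients down. The remainder lies in $\mathbb ZF$ and has entries at most $h$. By (P2), the remainder plus $\kappa\sum_{s\in F'}[s]$ is a nonnegative integer combination of flows.

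Thus $tu$ is the margin of a table containing $r$. A move of degree $t|E|<d$ therefore creates the row $r$ in $T$. The two tables now share a row, and a move of degree $d-1$ connects them. ∎

## 7. Proof of Theorem C(c)

Let $n\ge20q^2\log q$. By monotonicity, it suffices to prove $\phi(G,n)\le\phi(G,n-1)$. Write $T\sim T'$ if the two tables are connected by moves of degree at most $\phi(G,n-1)$. The next lemma, and the balancing in Step 3 below, are taken from [MV1].

**Lemma 7.1.** If compatible tables $T,T'$ have the same multiset of pairs of entries in some two columns, then $T\sim T'$.

*Proof.* Replace the two columns by their sum. This gives compatible tables with $n-1$ columns. Connect these by moves, and lift each move by carrying each pair along with its sum. The result differs from $T'$ only by a permutation of pairs with equal sums. Each transposition of such pairs is a quadratic move. ∎

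Fix compatible tables $T,T'$. An *array* is a matrix whose columns are rearrangements of those of $T$. Its rows need not sum to zero.

**Step 1: choosing a subgroup.** For $H\le G$, let $\delta(H)$ be the average, over all ordered pairs of rows $r,s$, of the number of columns with $r_i-s_i\notin H$. This number is the same for all arrays.

Choose $H$ minimizing $\delta(H)+4q\log|H|$. Since $\delta(G)=0$,
$$\delta(H)\le4q\log q,\qquad \delta(H')-\delta(H)\ge4q\ \text{ for every proper subgroup }H'<H.\tag{7.1}$$

**Step 2: repairing row sums.** *An array whose row sums lie in $H$ can be turned into a table by permuting entries within columns, leaving any four prescribed columns untouched.*

The row sums add up to zero. So if one is nonzero, two rows $r,r'$ have nonzero sums. It suffices to make the sum of $r$ zero while changing no other row sum except that of $r'$.

We build a set $J$ of unprescribed columns on which $r_j-r'_j\in H$. Let $\Sigma\subseteq H$ be the set of subset sums of these differences. We start with $J=\varnothing$ and maintain $|\Sigma|>|J|$.

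Suppose $\Sigma\ne H$. Then $|J|\le q-2$, and the stabilizer $H'$ of $\Sigma$ is a proper subgroup of $H$. By (7.1), some two rows $s,s'$ differ by an element of $H\setminus H'$ in at least $4q$ columns. At least $3q-2$ of these columns are unprescribed and outside $J$. Call this set $K$.

Since $D(G)\le q$, any two rows can be interchanged on all but at most $q-1$ columns of $K$ without changing their sums. A permutation sending $s$ to $r$ and $s'$ to $r'$ can be chosen as a product of at most two transpositions. So at most two such interchanges bring the entries of $s,s'$ into rows $r,r'$ on all but at most $2q-2$ columns of $K$.

Now some $j\in K$ has $r_j-r_j'\in H\setminus H'$. Adding $j$ to $J$ strictly enlarges $\Sigma$. Eventually $\Sigma=H$. Interchanging $r$ and $r'$ on a suitable subset of $J$ then makes the sum of $r$ zero.

**Step 3: balancing.** In each column $i$, choose a most frequent coset $o_i+H$, making the same choice for $T$ and $T'$. An entry $a\notin o_i+H$ is a *dot*. Its *color* is the class of $a-o_i$ in $G/H$.

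For coset frequencies $p_1,p_2,\dots$ we have $1-\max p_k\le1-\sum p_k^2$. Hence the average number of dots per row is at most $\delta(H)$.

Suppose the dot counts of two rows differ by more than $q$. Then there are $q$ columns where only the fuller row has a dot. A quadratic move on a nonempty subset of these columns lowers the sum of the squares of the dot counts. So we may assume that every row of $T$ and $T'$ has at most
$$L=\lfloor4q\log q\rfloor+q$$
dots.

**Step 4: separating two columns.** Go through the pairs $(k,g)$ with $k\in\{1,2\}$ and $0\ne g\in G/H$. For each pair, reserve a set $B_{k,g}$ of $2L$ columns that have the most $g$-dots among the columns not yet reserved. Since $n\ge4Lq$, at least four columns remain. Call them $1,2,3,4$. These choices depend only on the margin.

Let $n_{k,g}$ be the number of $g$-dots in column $k$. Consider a $g$-dot of $T$ in row $r$ and column $k\in\{1,2\}$. Its *candidates* are the $g$-dots in those columns of $B_{k,g}$ where row $r$ has no dot. It has at least $Ln_{k,g}$ candidates.

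Candidates for different pairs $(k,g)$ are distinct. So any set $X$ of dots in columns $1,2$ has at least $L|X|$ candidates, and these occupy at least $|X|$ rows. By Hall's theorem, we can assign a candidate to every dot in columns $1,2$ so that the assigned candidates lie in distinct rows.

For each dot at $(r,k)$ with assigned candidate at $(s,j)$, remove both dots and put dots of the same color at $(s,k)$ and $(r,j)$. Do this simultaneously for all of them.

No cell receives two dots. Indeed, columns $1,2$ have been emptied, the rows $s$ are distinct, the cell $(r,j)$ had no dot, and $j$ determines $k$. Every row and every column keeps its multiset of colors. No row now has dots in both columns $1$ and $2$.

Carry out the same construction for $T'$. After ordering the rows suitably, the two new patterns agree on columns $1,2$. Fill both patterns with actual entries to obtain two arrays. We fill columns $1,2$ identically in the two arrays, and keep columns $3,4$ as they were in $T$ and $T'$, respectively.

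All row sums lie in $H$, because each row kept its colors. Step 2 turns the arrays into tables $\widetilde T,\widetilde T'$ without touching columns $1,2,3,4$. Three applications of Lemma 7.1 give
$$T\sim\widetilde T\sim\widetilde T'\sim T'.\qquad∎$$

## 8. Proof of Theorem B

**Part 1.** The lower bound is Theorem C(a) together with monotonicity in $n$. The upper bound is Theorem C(b), using the term $n\beta(G)$, together with Lemma 4.1.

Taking $n=\lceil20q^2\log q\rceil$ in Theorem C(b) and C(c) gives
$$\log\phi(G)\le O(\log q)\cdot\min\{D(G)\beta(G),\ q\log q\}.\tag{8.1}$$

**Part 2.** This follows from (8.1), Theorem C(a) and (4.1).

**Part 3.** Theorem A gives the lower bounds, and (8.1) gives the upper bound for $\phi(\mathbb Z_q)$. For $n=3$, the matrix with columns $[r]$ has size $3q\times q^2$. By Hadamard's inequality its minors are at most $3^{3q/2}$. The toric ideal of a full-rank $a\times b$ integer matrix with maximal minors bounded by $\Delta$ is generated in degree at most $(a+1)(b-a)\Delta$ [St, Theorem 4.7]. Applying this to a maximal independent set of rows gives $\phi(G,3)\le2^{O(q)}$.

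**Part 4.** A group of exponent $e$ satisfies $D(G)\le e(1+\ln q)$, by a theorem of van Emde Boas and Kruyswijk; see [AGP, Theorem 1.1]. The first statement now follows from (8.1), Lemma 4.1 and Theorem C(a). For a prime power $p$, we have $\tau(\mathbb Z_p^k)\le3\theta_p^k$ by [BCC, Theorem 4.14], and $\tau(\mathbb Z_p^k)\ge(\theta_p-o(1))^k$ by [KSS, Theorem 2] together with [P]. This gives the second statement. ∎

## References

- **[AGP]** W. R. Alford, A. Granville, C. Pomerance, *There are infinitely many Carmichael numbers*, Ann. of Math. 139 (1994), 703–722.
- **[BCC]** J. Blasiak, T. Church, H. Cohn, J. A. Grochow, E. Naslund, W. F. Sawin, C. Umans, *On cap sets and the group-theoretic approach to matrix multiplication*, Discrete Analysis 2017:3.
- **[CFM]** M. Casanellas, J. Fernández-Sánchez, M. Michałek, *Local description of phylogenetic group-based models*, arXiv:1402.6945.
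- **[DE]** J. Draisma, R. H. Eggermont, *Finiteness results for Abelian tree models*, J. Eur. Math. Soc. 17 (2015), 711–738.
- **[ES]** F. Eisenbrand, G. Shmonin, *Carathéodory bounds for integer cones*, Oper. Res. Lett. 34 (2006), 564–568.
- **[KSS]** R. Kleinberg, W. Sawin, D. E. Speyer, *The growth rate of tri-colored sum-free sets*, Discrete Analysis 2018:12.
- **[M1]** M. Michałek, *Algebraic varieties representing group-based Markov processes on trees*, arXiv:1004.3012.
- **[M2]** M. Michałek, *Constructive degree bounds for group-based models*, arXiv:1207.0930.
- **[M3]** M. Michałek, *Finite phylogenetic complexity of $\mathbb Z_p$ and invariants for $\mathbb Z_3$*, arXiv:1508.04177.
- **[MV1]** M. Michałek, E. Ventura, *Finite phylogenetic complexity and combinatorics of tables*, Algebra Number Theory 11 (2017), 235–252.
- **[MV2]** M. Michałek, E. Ventura, *Phylogenetic complexity of the Kimura 3-parameter model*, arXiv:1704.02584.
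- **[P]** L. Pebody, *Proof of a conjecture of Kleinberg–Sawin–Speyer*, arXiv:1608.05740.
- **[SS]** B. Sturmfels, S. Sullivant, *Toric ideals of phylogenetic invariants*, J. Comput. Biol. 12 (2005), 204–228.
- **[St]** B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.
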